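\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Alph{section}}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\I{\mathcal{I}}
\def\Sp{\mathbf{Sp}}
\def\GL{\mathbf{GL}}
\def\gotsp{\mathfrak{sp}}
\def\ud{\mathrm{d}}
\def\uD{\mathrm{D}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Id{\operatorname{Id}}
\def\Sing{\operatorname{Sing}}
\def\Sym{\operatorname{Sym}}

\title{Automorphisms and hyperplane sections\\ of Legendrian varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Legendrian subvariety of projective space is a variety whose affine cone is Lagrangian. Buczy\'nski proved that a connected group of projective automorphisms of a smooth, irreducible, non-linear Legendrian variety preserves the contact structure. We deduce this from Liouville's theorem on bounded entire functions. The argument takes about a page and gives more: the variety determines the symplectic form up to a scalar, so the group need not be connected.

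We also prove directly the two other principal theorems of his dissertation, on automorphisms and sections of the contact line bundle, and on hyperplane sections. Finally, an example shows that smoothness in the automorphism theorem cannot be replaced with indecomposability, contrary to a conjecture of that dissertation.

\medskip\noindent\textbf{keywords:} Legendrian variety, contact structure, automorphism group, Gauss map.
\end{abstract}

\section{Introduction}

\subsection{State of art}

Smooth Legendrian subvarieties of $\P^{2n-1}$ describe the directions of lines through a general point of a contact Fano manifold. Their projective geometry was investigated by Landsberg and Manivel \cite{LM07} and by Buczy\'nski, whose dissertation \cite{Buc09} contains two series of results. The first identifies the connected automorphism group of a Legendrian variety in terms of its equations. The second produces new smooth examples from hyperplane sections.

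The hardest step of the first series is to show that projective automorphisms respect the contact structure. Janeczko and Jelonek obtained this under a non-degeneracy condition on the image of the Gauss map. That condition already fails for $\P^1\times Q_1\subset\P^5$ (see the account in \cite[Chapter~F]{Buc09}).

The smooth case was settled in \cite{Buc07a}, by an argument reproduced in \cite[\S F.2]{Buc09}; we are not aware of another published proof. The Lie algebra of the group is first split into a symplectic and a self-adjoint part, using the quadrics that contain the variety. A self-adjoint element is then subjected to the Jordan decomposition. Its semisimple part is treated with a criterion for a variety to be a product. Its nilpotent part requires a five-step study of the limits of its orbits.

\subsection{Topics of the article}

Our main aim is a short proof of the following theorem. It contains \cite[Thm~A.11]{Buc09}, which is the last assertion restricted to connected groups.

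\begin{theo}\label{main}
Let $(V,\omega)$ be a symplectic vector space and let $X\subset\P(V)$ be a smooth irreducible Legendrian subvariety, other than a linear subspace. Then every bilinear form on $V$ that vanishes on all affine tangent spaces of $X$ is a multiple of $\omega$. Consequently, every projective automorphism preserving $X$ comes from $\Sp(V)$, and so preserves the contact structure.
\end{theo}

The proof is in \S\ref{preservation}. A second form gives an endomorphism $A$ preserving all tangent spaces. Along an orbit $x_t=e^{tA}x$, the tensor product of $x_t$ with the derivative of the Gauss map is a bounded entire function of $t$. This forces $x$ to be an eigenvector of $A$. No Lie algebra, quadric, Jordan decomposition or limit point is involved.

Two ingredients have precedents. That a flow of this kind leaves the tangent spaces unchanged was noticed in \cite[Thm~F.2, part~II]{Buc09}. That the Gauss map of a smooth non-linear variety cannot contract a curve through a general point is classical: see \cite{GH79}, \cite{DSO16}, and Zak's stronger finiteness theorem \cite[Ch.~I, Cor.~2.8]{Zak93}. We use none of these results. The Liouville argument proves the special case we need.

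The next theorem is \cite[Thm~A.10]{Buc09} in its explicit form. It completes the first series.

\begin{theo}\label{contact}
Let $Y$ be a compact complex contact manifold with contact distribution $F$ and contact form $\theta\colon TY\to L=TY/F$. Let $X\subset Y$ be a Legendrian subvariety, possibly singular, and let $\Aut_F(Y,X)$ be the group of automorphisms of $Y$ preserving $F$ and $X$. Then $\theta$ maps the Lie algebra of $\Aut_F(Y,X)$ isomorphically onto $H^0(Y,\I(X)\otimes L)$. In particular these sections determine the identity component of the group.
\end{theo}

In \cite{Buc09} this is derived from the Poisson bracket on the symplectisation of $Y$. In Section~\ref{contact_section} we stay on $Y$ and apply Cartan's formula once. The computation is the classical one for contact Hamiltonians (compare \cite{LeB95}, \cite{Bea98}), and we claim no new idea in it.

The second series rests on the following theorem of \cite{Buc07b}, which is \cite[Thm~A.14]{Buc09}.

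\begin{theo}\label{hyperplane}
Let $X\subset\P(V)$ be an irreducible Legendrian subvariety of positive dimension. Let $h\in V$ be general, let $H=h^{\perp}$, and let $\pi\colon\P(H)\dashrightarrow\P(H/\C h)$ be the projection. Then $\pi$ is defined and injective on $X\cap\P(H)$, and its image $\widetilde X_H$ is Legendrian. The smooth locus of $X\cap\P(H)$ is mapped isomorphically onto an open subset of $\widetilde X_H$.

If $\dim\Sing X=k\ge1$, then $\dim\Sing\widetilde X_H\le k-1$. If $X$ is smooth or has isolated singularities, then $X\cap\P(H)$ is smooth and $\pi$ is a Legendrian embedding of it.
\end{theo}

The original proof of this theorem is already short, and the gain here is smaller. In Section~\ref{hyperplane_section} we keep Buczy\'nski's construction and his idea of counting isotropic chords. Working with differences of vectors removes the incidence varieties, the closure of the secant lines of the section, and the appeal to generic smoothness.

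In \S\ref{comments} we give a counterexample to \cite[Conj.~F.1]{Buc09}.

\section{Notation and elementary properties}

All varieties are complex. We let $(V,\omega)$ be a symplectic vector space of dimension $2n$, and $\perp$ denotes the orthogonal complement with respect to $\omega$. The contact hyperplane at $[x]\in\P(V)$ is $\P(x^\perp)$.

For a subvariety $X\subset\P(V)$ we write $\hat X\subset V$ for its affine cone and $\hat X_0$ for the set of non-zero smooth points of $\hat X$. For $x\in\hat X_0$ we let $T_x\subset V$ be the tangent space to $\hat X$ at $x$. Since $\hat X$ is a cone,
\[
x\in T_x\qquad\text{and}\qquad T_{sx}=T_x\quad\text{for } s\in\C^*.
\]
The variety $X$ is \textbf{Legendrian} if $T_x^\perp=T_x$ for all $x\in\hat X_0$.

We recall a standard property of flows.

\begin{lem}\label{flow}
Let $\mu$ be a holomorphic vector field on a complex manifold, with flow $\phi_t$ defined for all $t\in\C$. Let $Z$ be a closed analytic subset. The flow preserves $Z$ if and only if $\mu$ is tangent to $Z$ at a dense set of smooth points.
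\end{lem}

\begin{proof}
Assume the tangency. If a local function $f$ vanishes on $Z$, then so does $\mu(f)$, and hence so does every $\mu^j(f)$. For $z\in Z$ all Taylor coefficients of $f(\phi_t(z))$ at $t=0$ are therefore zero. Thus $\phi_t(z)\in Z$ for small $t$, and for all $t$ by the identity theorem. The converse is clear.
\end{proof}

\section{Contact automorphisms}\label{contact_section}

Let $Y$, $F$ and $\theta$ be as in Theorem~\ref{contact}. After trivialising $L$ locally, $\theta$ is a $1$-form with kernel $F$, and $\ud\theta$ is non-degenerate on $F$. A subvariety $X\subset Y$ is \textbf{Legendrian} if it has pure dimension $\frac12(\dim Y-1)$ and $\theta$ vanishes on its smooth locus. Then $\ud\theta$ vanishes there too, so $T_yX$ is Lagrangian in $F_y$ at every smooth point $y$.

\begin{proof}[Proof of Theorem~\ref{contact}]
By the Bochner--Montgomery theorem, the automorphisms of a compact complex manifold form a complex Lie group whose Lie algebra consists of all holomorphic vector fields \cite[\S2.3]{Akh95}. So the Lie algebra of the closed subgroup $\Aut_F(Y,X)$ consists of the fields whose flows preserve $F$ and $X$.

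Let $\mu$ be a vector field and put $s=\theta(\mu)$. Locally, the Lie derivative of $\theta$ along $\mu$ is $\ud s+\ud\theta(\mu,\cdot)$. Hence $\mu$ preserves $F$ if and only if
\begin{equation}\label{hamilton}
\ud\theta(\mu,w)=-\ud s(w)\qquad\text{for all } w\in F.
\end{equation}
A section $s$ of $L$ determines a local lift $\mu$ up to a section of $F$. As $\ud\theta|_F$ is non-degenerate, exactly one lift satisfies \eqref{hamilton}. By uniqueness these lifts glue. Thus $\theta$ identifies the fields preserving $F$ with $H^0(Y,L)$.

Suppose $\mu$ preserves $F$. If $\mu$ is tangent to $X$ at smooth points, then $s$ vanishes on $X$, because $T_yX\subset F_y$. Conversely, suppose $s$ vanishes on $X$ and let $y$ be a smooth point of $X$. Then $\mu(y)\in F_y$, and by \eqref{hamilton} this vector is orthogonal to the Lagrangian subspace $T_yX$. So it belongs to $T_yX$. Lemma~\ref{flow} finishes the proof.
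\end{proof}

For projective space the correspondence takes the following form, due to \cite{Buc06} (see also \cite[Thm~A.9]{Buc09}). Define $\rho\colon\Sym^2V^*\to\gotsp(V)$ by
\[
\omega(\rho(q)x,v)=\ud_xq(v).
\]
This is an isomorphism, since $\gotsp(V)$ consists of those $A$ for which $\omega(A\,\cdot,\cdot)$ is symmetric. Let $\I_2(X)$ be the space of quadrics vanishing on $X$.

\begin{prop}\label{quadrics}
For any Legendrian $X\subset\P(V)$, the stabiliser of $X$ in $\Sp(V)$ has Lie algebra $\rho(\I_2(X))$.
\end{prop}

\begin{proof}
The vector $\rho(q)x$ lies in $T_x=T_x^\perp$ if and only if $\ud_xq$ vanishes on $T_x$. Since $\ud_xq(x)=2q(x)$, this holds for all $x\in\hat X_0$ exactly when $q$ vanishes on $\hat X$. Now apply Lemma~\ref{flow}.
\end{proof}

\section{Projective automorphisms of a Legendrian variety}

\subsection{Preservation of contact structure}\label{preservation}

The following lemma does not involve the symplectic form.

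\begin{lem}\label{eigen}
Let $X\subset\P(V)$ be a smooth irreducible subvariety, other than a linear subspace. Suppose $A\in\End(V)$ satisfies $A(T_x)\subset T_x$ for all $x\in\hat X_0$. Then $\hat X$ is contained in an eigenspace of $A$.
\end{lem}

\begin{proof}
Here $\hat X_0=\hat X\setminus\{0\}$. Consider the Gauss map
\[
\gamma\colon\hat X_0\longrightarrow Gr=Gr(\dim\hat X,V),\qquad x\longmapsto T_x.
\]
Differentiating $\gamma(sx)=\gamma(x)$ with respect to $x$ gives $\uD_{sx}\gamma=s^{-1}\uD_x\gamma$, as linear maps on $T_x$. Choose Hermitian metrics on $V$ and on $Gr$. Then $\|x\|\cdot\|\uD_x\gamma\|$ descends to a continuous function on the compact space $X$, so it is bounded.

Since $Ax\in A(T_x)\subset T_x$, the maps $e^{tA}$ preserve $\hat X$ by Lemma~\ref{flow}. Fix $x\in\hat X_0$ and put $x_t=e^{tA}x$. We have $T_{x_t}=e^{tA}(T_x)=T_x$. Therefore
\[
t\longmapsto x_t\otimes\uD_{x_t}\gamma\ \in\ V\otimes\Hom\bigl(T_x,\,T_{\gamma(x)}Gr\bigr)
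\]
is an entire function with values in a fixed vector space. It is bounded, hence constant by Liouville's theorem. If $\uD_x\gamma\ne0$, it follows that $x_t\in\C x$ for all $t$, and so $x$ is an eigenvector of $A$.

The map $\gamma$ is not constant, for otherwise $\hat X$ would lie in its own tangent space and would be linear. So $\uD_x\gamma\neq0$ on a dense subset of $\hat X_0$. Thus $\hat X$ lies in the union of the finitely many eigenspaces of $A$. Being irreducible, it lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check the known fact that $\hat X$ spans $V$ (compare \cite[Thm~3.4]{Buc06}). Suppose $\hat X\subset h^\perp$ with $h\ne0$. Then $h\in T_x^\perp=T_x$ for all $x\in\hat X_0$. Take a linear form $\xi$ which is not identically zero on $\hat X$. The endomorphism $v\mapsto\xi(v)h$ preserves every $T_x$, and each of its eigenspaces lies in $\ker\xi$ or in $\C h$. Neither of these contains $\hat X$, which contradicts Lemma~\ref{eigen}.

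Now let $\beta$ be a bilinear form vanishing on every $T_x$, and write $\beta(u,v)=\omega(Au,v)$. Then $A(T_x)\subset T_x^\perp=T_x$. By Lemma~\ref{eigen}, $A$ acts on $\hat X$ as a scalar $\lambda$. As $\hat X$ spans $V$, we get $A=\lambda\Id$ and $\beta=\lambda\omega$.

Finally, if $g\in\GL(V)$ preserves $\hat X$, then $g(T_x)=T_{gx}$, so $g^*\omega$ vanishes on every $T_x$. Hence $g^*\omega=\lambda\omega$ with $\lambda\neq0$, and $\lambda^{-1/2}g\in\Sp(V)$.
\end{proof}

Together with Proposition~\ref{quadrics} this gives the remaining assertion of \cite[Thm~A.11]{Buc09}.

\begin{cor}
For $X$ as in Theorem~\ref{main}, the group of all projective automorphisms preserving $X$ has Lie algebra $\rho(\I_2(X))$.
\end{cor}

\begin{rem}
\upshape For a contact Fano manifold with $\operatorname{Pic}Y=\mathbb{Z}[L]$, every automorphism of $Y$ preserves $F$, by Kebekus's uniqueness theorem \cite[Cor.~4.5]{Keb01}. For such $Y$ the subscript $F$ may therefore be dropped in Theorem~\ref{contact}. The dissertation quotes Kebekus for this supplement, and we do not reprove it. None of our proofs depends on it.
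\end{rem}

\subsection{Some comments}\label{comments}

A Legendrian variety $X\subset\P(V)$ is \textbf{decomposable} if $\hat X=\hat X_1\times\hat X_2$, where $V=V_1\oplus V_2$ is a non-trivial orthogonal decomposition and each $\hat X_i\subset V_i$ is a Lagrangian cone. Rescaling one summand then preserves $X$, but in general not the contact structure. In \cite[Conj.~F.1]{Buc09} it is conjectured that, for irreducible varieties and connected groups, this is the only obstruction. We show that it is not. The variety below is a case of the conormal construction of \cite[\S I.3]{Buc09}.

\begin{prop}
There is an irreducible indecomposable Legendrian threefold in $\P^7$, invariant under a one-parameter group of projective transformations that does not preserve the contact structure.
\end{prop}

\begin{proof}
Let $(W,\sigma)$ be a symplectic space of dimension $4$ and let $Z\subset\P(W)$ be a Legendrian twisted cubic. On $V=W\oplus W$ take the symplectic form
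\[
\omega\bigl((a,b),(a',b')\bigr)=\sigma(a,b')+\sigma(b,a').
\]
Let $\hat X$ be the closure of the tangent bundle
\[
E=\{(a,b)\mid a\in\hat Z\setminus\{0\},\ b\in T_a\hat Z\}.
\]
This is an irreducible cone of dimension $4$. The form $\omega$ is the derivative of the $1$-form $\sigma(b,\ud a)$, which vanishes on $E$ because $T_a\hat Z$ is isotropic. So $X$ is Legendrian.

The maps $g_t(a,b)=(a,b+ta)$ preserve $E$, because $a\in T_a\hat Z$. However, $g_t^*\omega-\omega$ is the form $2t\,\sigma(a,a')$, which for $t\ne0$ is non-zero and degenerate. Thus $g_t^*\omega$ is not a multiple of $\omega$.

The set $E$ is smooth and closed in $\{a\ne0\}$, so $\Sing\hat X\subset0\oplus W$. It contains $(a,0)$ and $(a,a)$ for all non-zero $a\in\hat Z$, so it spans $V$. Suppose $\hat X=\hat X_1\times\hat X_2$ is a decomposition. Each cone $\hat X_i$ spans $V_i$ and has half its dimension, so it is not linear and is singular at the origin. Then $\Sing\hat X$ contains $\hat X_1\times0$ and $0\times\hat X_2$. Hence it spans $V$, a contradiction.
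\end{proof}

\section{Hyperplane sections of Legendrian subvarieties}\label{hyperplane_section}

\subsection{Construction}

Let $X$ be as in Theorem~\ref{hyperplane}. Consider two subsets of $V$:
\[
\Sigma=\{x-y\mid x,y\in\hat X,\ \omega(x,y)=0\},\qquad
\Theta=\bigcup_{[x]\in X\setminus\Sing X}T_x.
\]
Both have dimension less than $2n$. For $\Theta$ the bound is $(n-1)+n$. For $\Sigma$, the equation $\omega(x,y)=0$ either cuts out a hypersurface in the irreducible $2n$-fold $\hat X\times\hat X$, or holds identically. In the latter case $\Sigma$ lies in the span of $\hat X$, which is isotropic.

So a general $h\in V$ avoids $\Sigma\cup\Theta$. We also require that $H=h^\perp$ contains no component of the cone over $\Sing X$. The form $\omega$ descends to a symplectic form on $H/\C h$.

\subsection{Proof of smoothness}

\begin{proof}[Proof of Theorem~\ref{hyperplane}]
Suppose $x,y\in\hat X\cap H$ and $x-y=th$ with $t\neq0$. Then $\omega(x,y)=t\,\omega(h,y)=0$, so $h\in\Sigma$, which we have excluded. Thus $H\to H/\C h$ is injective on the cone $\hat X\cap H$. This cone includes $0$, so $\pi$ is both defined and injective on $X\cap\P(H)$.

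Let $x\in\hat X_0\cap H$. Since $h\notin T_x=T_x^\perp$, the space $T_x$ is not contained in $H$. Hence $\hat X\cap H$ is smooth at $x$, with tangent space $T_x\cap H$ of dimension $n-1$. This space does not contain $h$, so it injects into $H/\C h$. Its image is isotropic of half the dimension, that is, Lagrangian. So $\pi$ is a Legendrian immersion of $X\cap\P(H)$ away from $S=\Sing X\cap\P(H)$.

As $\pi$ is injective, it maps the complement of $S$ properly and bijectively onto the open set $\widetilde X_H\setminus\pi(S)$. A proper injective immersion is an embedding, so this map is an isomorphism. The complement of $S$ is the whole smooth locus of the intersection scheme, because a variety is smooth wherever a Cartier divisor on it is smooth. (For general $h$ this scheme is reduced, by Bertini's theorem.)

The set $S$ is empty if $\Sing X$ is finite, and otherwise has dimension $k-1$. In both cases it is nowhere dense in $X\cap\P(H)$, which has pure dimension $n-2$. Therefore $\widetilde X_H$ is Legendrian, and $\Sing\widetilde X_H\subset\pi(S)$ gives the remaining claims.
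\end{proof}

\end{document}
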